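# Dimension vectors orthogonal to a regular Kronecker representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_r$ be the Kronecker quiver with $r\ge 3$ arrows, Euler form $\langle\ ,\ \rangle$ and Tits form $q$. Let $X$ be a regular representation and $\delta$ a positive root. We show that $\operatorname{Hom}(X,M)=0$ for every indecomposable $M$ of dimension vector $\delta$ if and only if $q(\delta)-\langle\underline{\dim}\,Z,\delta\rangle\ge1$ for every non-zero regular factor representation $Z$ of $X$. If $X$ is elementary, the inequality for $Z=X$ suffices. Bissinger's description of the dimension vectors with the equal kernels property is the case $\underline{\dim}\,X=(1,r-1)$. We deduce the corresponding description for Steiner bundles on every Grassmannian, and we determine all pairs of imaginary roots between whose indecomposable representations there is no non-zero morphism.

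## 1. Introduction

Let $k$ be an algebraically closed field and $r\ge3$. In characteristic $p>0$, the modules of Loewy length at most two over an elementary abelian $p$-group of rank $r$ are described by representations of the quiver $\Gamma_r$ with arrows $\gamma_1,\dots,\gamma_r\colon1\to2$. The equal kernels property of [CFS] then becomes a condition that makes sense in any characteristic: the maps $M^\alpha:=\sum_i\alpha_iM(\gamma_i)$, $\alpha\in k^r\setminus\{0\}$, are all injective. Bissinger [Bi1] proved that all indecomposable representations with a given dimension vector $\delta$ have this property, or all have the dual one, exactly when
$$q(\delta)+|\delta_1-\delta_2|\ge1.$$

By a theorem of Worch [Wo], $M$ has the equal kernels property if and only if $\operatorname{Hom}(X,M)=0$ for all indecomposable $X$ of dimension vector $(1,r-1)$. Bissinger and Farnsteiner [BF] later found test modules that detect, in the same way, the representations corresponding to Steiner bundles on the Grassmannian $\operatorname{Gr}_d(k^r)$. This suggests a general question. For a representation $X$ and a positive root $\delta$ we write
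$$X\perp\delta\quad:\Longleftrightarrow\quad\operatorname{Hom}(X,M)=0\ \text{ for every indecomposable }M\text{ with }\underline{\dim}\,M=\delta,$$
and we ask when this holds. The case of interest is that of regular $X$, since a preinjective summand has no non-zero morphism to a regular representation and a preprojective summand has one to every non-zero regular representation.

Morphisms to a *general* representation of dimension vector $\delta$ were studied by Schofield [Sch] and Crawley-Boevey [CB1]. Our question concerns the opposite extreme, the most special indecomposable representations. We answer it for every regular $X$.

**Theorem A.** *Let $X\in\operatorname{rep}(\Gamma_r)$ be regular and $\delta$ a positive root. The following are equivalent:*

1. *$X\perp\delta$.*
2. *$q(\delta)-\langle\underline{\dim}\,Z,\delta\rangle\ge1$ for every non-zero regular factor representation $Z$ of $X$.*

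A non-zero regular representation is *elementary* if it is not an extension of two non-zero regular representations. For these, one inequality is enough.

**Theorem B.** *Let $E$ be elementary and $\delta$ a positive root. Then*
$$E\perp\delta\iff q(\delta)-\langle\underline{\dim}\,E,\delta\rangle\ge1 .$$
*If $\delta$ is imaginary and $q(\delta)=\langle\underline{\dim}\,E,\delta\rangle$, then up to isomorphism exactly one indecomposable $M$ of dimension vector $\delta$ has $\operatorname{Hom}(E,M)\ne0$. It lies on the ray of the Auslander–Reiten quiver that starts in $E$.*

For $r\ge3$ the main theorem of [Bi1] is the case $\underline{\dim}\,E=(1,r-1)$ together with its dual.

Section 3 proves the implication (2) ⇒ (1) of Theorem A. In [Bi1] this direction follows Wiedemann [Wi]: one factors $M^\alpha$ through its image and applies Kac's theorem to a quiver with three vertices (see also [CB3]). That argument uses the special shape of the test module, and we replace it by an induction on $-q(\delta)$. Section 4 proves the converse. From [Bi1, §4.3] we take the idea of passing from $\delta$ to the Coxeter translate of $\delta-\underline{\dim}\,X$ and returning by a non-split extension. The covering theory used there gives way to an argument with endomorphism rings of minimal dimension and a dimension count.

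Section 5 contains applications. Following [BF], we call $M$ *relative $d$-projective* if the natural map $\mathfrak v\otimes M_1\to M_2$ is injective for every $d$-dimensional subspace $\mathfrak v\subseteq k^r$. These representations form a category equivalent to that of Steiner bundles on $\operatorname{Gr}_d(k^r)$.

**Corollary.** *Let $1\le d\le r-1$ and let $\delta$ be a positive root. Every indecomposable representation of dimension vector $\delta$ is relative $d$-projective if and only if $q(\delta)+\delta_2-d\delta_1\ge1$.*

The "if" part can also be obtained by running Wiedemann's argument with $d$ arrows in place of one, and we do not claim it as new.

Finally we let both representations vary. Put $\sigma(x_1,x_2):=(rx_1-x_2,x_1)$ and define a sequence $(\varepsilon_n)_{n\in\mathbb Z}$ by
$$\varepsilon_{i(r-2)+j}:=\sigma^{-i}(1,j+1)\qquad(i\in\mathbb Z,\ 0\le j\le r-2).$$
This is consistent because $\sigma(1,r-1)=(1,1)$. To an imaginary root $\delta$ we attach the integers
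$$\ell(\delta):=\min\{n\mid\langle\varepsilon_n,\delta\rangle\ge q(\delta)\},\qquad h(\delta):=\max\{n\mid\langle\delta,\varepsilon_n\rangle\ge q(\delta)\}.$$

**Theorem C.** *Let $\beta,\delta$ be imaginary roots. We have $\operatorname{Hom}(X,M)=0$ for all indecomposable $X$ and $M$ of dimension vectors $\beta$ and $\delta$ if and only if $h(\beta)<\ell(\delta)$.*

This gives, for $\Gamma_r$, the optimal bound in terms of dimension vectors in Kerner's lemma [Ke1] that $\operatorname{Hom}(\tau^mX,M)=0$ for $m\gg0$. Our results concern vanishing only; we do not determine the possible dimensions of non-zero Hom-spaces. Section 5.4 shows that the criteria of Theorems A and B fail for general wild quivers.

## 2. Preliminaries

### 2.1. Kronecker quivers

Throughout, $r\ge3$, and representations are finite dimensional representations of $\Gamma_r$. The Euler form $\langle x,y\rangle=x_1y_1+x_2y_2-rx_1y_2$ satisfies
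$$\langle\underline{\dim}\,X,\underline{\dim}\,Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}^1(X,Y),$$
and $q(x)=\langle x,x\rangle$. The Coxeter transformation is $\Phi=\sigma^2$. A representation appearing as the argument of a function on $\mathbb Z^2$ stands for its dimension vector. A representation is preprojective, regular or preinjective if all its indecomposable summands are. We use the following standard facts (see [Ke2], [SS], [Kac]).

**(F1)** There are no non-zero morphisms from preinjective to regular or preprojective representations, nor from regular to preprojective ones. Hence subrepresentations of a regular representation have no preinjective summands, and its factors have no preprojective summands. The regular representations are closed under images and extensions, the preinjective ones under factors and extensions.

**(F2)** The Auslander–Reiten translation $\tau$ is an auto-equivalence of the category of regular representations, and $\tau^{\pm1}$ preserve its short exact sequences. For regular $X,Y$ we have $\underline{\dim}\,\tau X=\Phi\,\underline{\dim}\,X$ and $\operatorname{Ext}^1(Y,X)\cong\operatorname{Hom}(X,\tau Y)^*$.

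**(F3)** The dimension vectors of indecomposable representations are the positive roots, that is, the non-zero $\delta\in\mathbb N_0^2$ with $q(\delta)\le1$. If $q(\delta)=1$, the indecomposable is unique and is preprojective or preinjective. Otherwise $\delta$ is an *imaginary root*, and all indecomposables of dimension vector $\delta$ are regular.

**(F4)** Transposing all maps gives a duality that preserves regularity, interchanges the two coordinates of dimension vectors, and reverses the arguments of the Euler form.

We also need one consequence of Schofield's theory [Sch], [CB2], which holds in every characteristic.

**Theorem 2.1** (Reineke [Re, Proposition 3.4]). *Let $w,y\in\mathbb N_0^2$ be such that $w+y$ is an imaginary root and $\langle w,y\rangle\ge0$. Then every representation of dimension vector $w+y$ has a subrepresentation of dimension vector $w$.*

### 2.2. Two linear forms

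Let $L:=\frac{r+\sqrt{r^2-4}}2$ and $t:=L^2$. Then $L+L^{-1}=r$, $r-1<L<r$ and $t>L+1>3$. We set
$$u(x):=Lx_1-x_2,\qquad v(x):=Lx_2-x_1 .$$
Since $L$ is irrational, neither form vanishes on $\mathbb Z^2\setminus\{0\}$. The duality (F4) interchanges them. Expanding both sides gives
$$L(t-1)\langle x,y\rangle=v(x)u(y)-t\,u(x)v(y),\qquad Lq(x)=-u(x)v(x),\tag{2.1}$$
$$u(\Phi x)=t\,u(x),\qquad v(\Phi x)=t^{-1}v(x),\qquad(t-1)x=\big(Lu(x)+v(x),\,u(x)+Lv(x)\big).\tag{2.2}$$
Likewise $u(\sigma x)=Lu(x)$ and $v(\sigma x)=L^{-1}v(x)$. It follows that $\Phi$ preserves the Euler form and that $\langle x,\Phi y\rangle=-\langle y,x\rangle$.

The imaginary roots are the $x\in\mathbb Z^2$ with $u(x)>0$ and $v(x)>0$. For these we call $s(x):=v(x)/u(x)$ the *slope*. A non-zero preprojective representation has $u<0<v$, and a non-zero preinjective one has $v<0<u$. The next lemma is immediate from (2.1) and (F1).

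**Lemma 2.2.** *Let $y$ be an imaginary root.*

(a) *Let $x\in\mathbb Z^2$ with $u(x)>0$. Then $\langle x,y\rangle\ge0$ if and only if $x$ is an imaginary root with $s(x)\ge t\,s(y)$.*

(b) *If $x$ is an imaginary root, then $\langle x,y\rangle+\langle y,x\rangle<0$ and $0<-q(y)<-q(x+y)$.*

(c) *For $P\neq0$ preprojective and $I\ne0$ preinjective, $\langle P,y\rangle>0>\langle y,P\rangle$ and $\langle I,y\rangle<0<\langle y,I\rangle$.*

(d) *The image $Z$ of a morphism $X\to M$ of regular representations satisfies $u(Z)\le u(M)$ and $v(Z)\le v(X)$.*

We abbreviate the quantity in Theorem A by
$$\partial(z,\delta):=q(\delta)-\langle z,\delta\rangle=\langle\delta-z,\delta\rangle\in\mathbb Z .$$

**Lemma 2.3.** *Let $z,\delta$ be imaginary roots.*

(a) *$\partial(z,\delta)=\partial(\Phi z,\Phi\delta)=\partial(z,\Phi(\delta-z))$.*

(b) *If $u(z)\le(1-t^{-1})u(\delta)$, then $\partial(z,\delta)<0$. This applies in particular if $u(z)\le u(\delta)/2$.*

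*Proof.* Let $y:=\delta-z$. The first equality in (a) is clear, and $\partial(z,\Phi y)=q(y)+\langle y,z\rangle=\langle y,\delta\rangle$. In (b) we have $t\,u(y)\ge u(\delta)$ and $v(y)<v(\delta)$, so $\langle y,\delta\rangle<0$ by (2.1). ∎

**Lemma 2.4.** *Let $Z\ne0$ be regular and $\delta$ an imaginary root with $\partial(Z,\delta)\le0$. Then $Z$ has a non-zero regular factor $Z'$ with $\partial(Z',\delta)\le0$ and $u(Z')\le u(\delta)$.*

*Proof.* We may assume that $w:=\underline{\dim}\,Z-\delta$ has $u(w)>0$. Since $\langle w,\delta\rangle=-\partial(Z,\delta)\ge0$, Lemma 2.2(a) shows that $w$ is an imaginary root. By Theorem 2.1, $Z$ has a factor of dimension vector $\delta$. Write it as $Z'\oplus I$ with $Z'$ regular and $I$ preinjective. Then $Z'\ne0$ because $v(\delta)>0$. Moreover $u(Z')\le u(\delta)$ and $\partial(Z',\delta)=\langle I,\delta\rangle\le0$. ∎

### 2.3. Short exact sequences

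The following facts are well known; (b) is also used in [Bi1, §4.3].

**Lemma 2.5.** *Let $0\to A\to N\to B\to0$ be exact.*

(a) *If $N$ is indecomposable and $A\ne0$, then $\operatorname{Ext}^1(B',A)\ne0$ for every non-zero direct summand $B'$ of $B$.*

(b) *If the sequence does not split and $B$ is indecomposable, then $\operatorname{Hom}(A,U)\ne0$ for every non-zero direct summand $U$ of $N$.*

(c) *If the sequence does not split, then $\dim\operatorname{End}N<\dim\operatorname{End}(A\oplus B)$.*

*Proof.* (a) Otherwise $B'\to B$ lifts to $N$, and $B'$ is a proper direct summand of $N$.

(b) If $N=U\oplus V$ and $\operatorname{Hom}(A,U)=0$, then $A\subseteq V$ and $B\cong U\oplus V/A$. Hence $V=A$ and the sequence splits.

(c) Left exactness gives $\dim\operatorname{End}N\le\dim\operatorname{Hom}(N,A\oplus B)\le\dim\operatorname{End}(A\oplus B)$. The second inequality is strict because $\mathrm{id}_A$ does not extend to $N$. ∎

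### 2.4. Elementary representations

By (F2), $E$ is elementary if and only if $\tau E$ is. Parts (a)–(c) of the next lemma go back to Kerner and Lukas [KL].

**Lemma 2.6.** *Let $E$ be elementary, $M$ regular and $f\colon E\to M$ non-zero.*

(a) *$\ker f$ is preprojective, and $u(E)\le u(M)$.*

(b) *If $v(E)\le1$, then $f$ is injective.*

(c) *$\operatorname{End}E=k$, and $\operatorname{Hom}(\tau^iE,E)=0$ for $i\ge1$.*

(d) *If $\delta$ is an imaginary root with $\partial(E,\delta)\le0$, then $u(E)\le u(\delta)$.*

*Proof.* (a) Suppose $R\ne0$ is a regular summand of $\ker f$. Write $E/R=R'\oplus I$ with $R'$ regular and $I$ preinjective. Then $R'\ne0$, as $f$ factors through $E/R$. The kernel of $E\to R'$ is an extension of $I$ by $R$ contained in $E$, so it is non-zero and regular by (F1). This contradicts the assumption on $E$. Hence $\ker f$ is preprojective and $u(E)\le u(\operatorname{im}f)\le u(M)$.

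(b) If $K\ne0$ is preprojective, then $u(K)<0$ gives $v(K)>(L-L^{-1})\dim K_2>1$. But $v(\ker f)<v(E)\le 1$.

(c) For large $m$ we have $v(\tau^mE)\le1$, so $\operatorname{End}\tau^mE$ is a division algebra by (b). The second claim follows from (a) and (2.2).

(d) Apply (a) to the projection $E\to Z'$ provided by Lemma 2.4. ∎

The next lemma is proved in the appendix.

**Lemma 2.7.** (a) *Each $\varepsilon_n$ is an imaginary root, and every indecomposable representation of dimension vector $\varepsilon_n$ is elementary.*

(b) *$u(\varepsilon_n)>u(\varepsilon_{n+1})\ge L^{-1}u(\varepsilon_n)$, $\ v(\varepsilon_n)<v(\varepsilon_{n+1})$ and $\Phi\varepsilon_n=\varepsilon_{n-2(r-2)}$.*

(c) *Every imaginary root has the form $m\varepsilon_n+m'\varepsilon_{n+1}$ with integers $m\ge1$, $m'\ge0$ and $n\in\mathbb Z$.*

## 3. An inequality forced by a non-zero morphism

We show that the image of a non-zero morphism from a regular representation to an indecomposable regular one has a factor violating the inequality of Theorem A.

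**Lemma 3.1.** *Let $M$ be indecomposable and regular, and let $0\ne Z\subsetneq M$ be such that $Z$ and $Y:=M/Z$ are regular. Assume that $u(Z')>(1-t^{-1})u(M)$ for every non-zero regular factor $Z'$ of $Z$. Then $Y$ is indecomposable and $\operatorname{Hom}(Z,\tau Y)\ne0$.*

*Proof.* Taking $Z'=Z$ gives $t\,u(Y)<u(M)$. Let $Y'$ be an indecomposable summand of $Y$. By Lemma 2.5(a) and (F2) there is a non-zero morphism $Z\to\tau Y'$. Its image is a regular factor of $Z$, so Lemma 2.2(d) gives
$$t\,u(Y')>(1-t^{-1})u(M)>\tfrac12\,t\,u(Y).$$
Thus $Y$ has only one indecomposable summand. ∎

**Theorem 3.2.** *Let $M$ be an indecomposable regular representation of dimension vector $\delta$, and let $Z\ne0$ be a regular subrepresentation. Then $Z$ has a non-zero regular factor $Z'$ with $\partial(Z',\delta)\le0$.*

*Proof.* We use induction on $-q(\delta)$.

*Step 1: $Y:=M/Z$ is regular.* Suppose that $\partial(Z',\delta)>0$ for all non-zero regular factors $Z'$ of $Z$. Then $Y\ne0$, and by Lemma 2.3(b) the hypothesis of Lemma 3.1 holds. So $Y$ is indecomposable and there is a non-zero morphism $Z\to\tau Y$.

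Let $y:=\underline{\dim}\,Y$. Since $-q(\Phi y)=-q(y)<-q(\delta)$, the inductive hypothesis applies to the image of this morphism. Together with Lemma 2.4 it yields a non-zero regular factor $Z'$ of $Z$ whose dimension vector $z'$ satisfies
$$\langle y,y+z'\rangle=\partial(z',\Phi y)\le0,\qquad u(z')\le t\,u(y).\tag{3.1}$$

Let $w$ be the dimension vector of the kernel of $Z\to Z'$. Then $\delta=y+z'+w$, and $v(w)\ge0$ by (F1). From
$$0<\partial(Z,\delta)=\langle y,y+z'\rangle+\langle y,w\rangle$$
we get $\langle y,w\rangle>0$, that is,
$$v(y)u(w)>t\,u(y)v(w)\ge0.\tag{3.2}$$
In particular $u(w)>0$ and $q(w)\le0$. Now
$$\partial(z',\delta)=\langle y+w,y+w+z'\rangle=\langle y,y+z'\rangle+q(w)+\big(\langle y,w\rangle+\langle w,y\rangle\big)+\langle w,z'\rangle .$$
The first two terms are non-positive. For the others, (2.1), (3.1) and (3.2) give
$$L(t-1)\big(\langle y,w\rangle+\langle w,y\rangle\big)\le-(t-1)\,v(y)u(w),$$
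$$L(t-1)\langle w,z'\rangle\le v(w)u(z')\le t\,u(y)v(w)<v(y)u(w).$$
As $t>2$, we obtain $\partial(z',\delta)<0$, a contradiction.

*Step 2: the general case.* Write $M/Z=Y\oplus I$ with $Y$ regular and $I$ preinjective, and let $Z^+\subseteq M$ be the preimage of $I$. By (F1), $Z^+$ is regular, and so is $M/Z^+\cong Y$. Step 1 provides an epimorphism $\pi\colon Z^+\to Z''$ with $Z''\ne0$ regular and $\partial(Z'',\delta)\le0$.

The representation $Z':=\pi(Z)$ is regular, and $Z''/Z'$ is a factor of $I$, hence preinjective. Therefore $Z'\ne0$, and by Lemma 2.2(c)
$$\partial(Z',\delta)=\partial(Z'',\delta)+\langle Z''/Z',\delta\rangle\le0.\tag{3.3}$$
This completes the induction. ∎

## 4. Indecomposable representations that receive a morphism

Given a regular $Z\ne0$ and an imaginary root $\delta$ with $\partial(Z,\delta)\le0$, we now construct an indecomposable $M$ of dimension vector $\delta$ with $\operatorname{Hom}(Z,M)\ne0$.

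### 4.1. Morphisms with preinjective cokernel

**Lemma 4.1.** *Let $Z\ne0$ be regular and $\delta$ an imaginary root with $u(Z)<u(\delta)$ and $v(Z)>v(\delta)$. There is a regular $M$ of dimension vector $\delta$ such that $\operatorname{Hom}(Z,U)\ne0$ for every non-zero direct summand $U$ of $M$.*

*Proof.* The vector $y:=\delta-\underline{\dim}\,Z$ has $v(y)<0<u(y)$. By (2.2) we may apply a power of $\tau$ and assume that $y\in\mathbb N_0^2$. The indecomposable preinjective representations have the dimension vectors $\sigma^i(1,0)$, $i\ge0$. Any two consecutive ones form a basis of $\mathbb Z^2$, and their rays converge monotonically to the ray $v=0$. Hence $y=\underline{\dim}\,J$ for some preinjective $J$.

Consider the representations $M$ of dimension vector $\delta$ that admit a morphism $f\colon Z\to M$ with preinjective cokernel. One of them is $Z\oplus J$. Choose $M$ among them with $\dim\operatorname{End}M$ minimal.

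A direct summand $U$ of $M$ with $\operatorname{Hom}(Z,U)=0$ is a factor of $\operatorname{coker}f$, hence preinjective. In particular $M=M'\oplus I$ with $M'$ regular and $I$ preinjective, and it remains to show that $I=0$.

We have $M'\ne0$ because $v(\delta)>0$. If $I\ne0$, then $\langle I,M'\rangle<0$, so there is a non-split sequence $0\to M'\to N\to I\to0$. The cokernel of the component $Z\to M'$ of $f$ is a factor of $\operatorname{coker}f$ and thus preinjective. Hence the composite $Z\to M'\to N$ also has a preinjective cokernel. By Lemma 2.5(c) this contradicts the choice of $M$. ∎

### 4.2. The elementary case

Let $R(\delta):=\operatorname{Hom}_k(k^{\delta_1},k^{\delta_2})^r$ be the variety of representations of dimension vector $\delta$, and put
$$\mathcal B(E,\delta):=\{M\in R(\delta)\mid M\text{ is regular and }\operatorname{Hom}(E,M)\ne0\}.$$
The following dimension count, in the style of [Sch] and [CB1], is carried out in the appendix.

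**Lemma 4.2.** *Let $E$ be elementary with $v(E)\le1$, and let $\delta$ be an imaginary root with $\langle E,\delta\rangle\le0$. Then $\mathcal B(E,\delta)$ is locally closed in $R(\delta)$, and each of its irreducible components has codimension $1-\langle E,\delta\rangle$.*

The last condition in the next statement is needed for the induction.

**Proposition 4.3.** *Let $E$ be elementary and $\delta$ an imaginary root with $q(\delta)\le\langle E,\delta\rangle\le0$. There is an indecomposable $M$ of dimension vector $\delta$ with $\operatorname{Hom}(E,M)\ne0$ and $\operatorname{Hom}(\tau^iE,M)=0$ for all $i\ge1$.*

*Proof.* After applying a power of $\tau$ we may assume that $v(E)\le1$. We fix $E$ and use induction on $-q(\delta)$. Put $e:=\underline{\dim}\,E$ and $y:=\delta-e$. By Lemma 2.6(d), $u(y)\ge0$. If $y=0$, we take $M=E$ and use Lemma 2.6(c). So let $u(y)>0$.

*Case 1: $\langle y,e\rangle\ge0$.* By Lemma 2.2(a), $y$ is an imaginary root. We have
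$$\langle e,\Phi y\rangle=-\langle y,e\rangle\le0,\qquad\partial(e,\Phi y)=\partial(e,\delta)\le0,\qquad-q(\Phi y)<-q(\delta).$$
The inductive hypothesis for $\Phi y$ therefore gives an indecomposable $Y$ of dimension vector $y$ with $\operatorname{Hom}(E,\tau Y)\ne0$ and $\operatorname{Hom}(\tau^iE,Y)=0$ for all $i\ge0$.

By (F2) there is a non-split sequence $0\to E\to M\to Y\to0$. Lemma 2.6(c) shows that $\operatorname{Hom}(E,M)$ is one-dimensional and that $\operatorname{Hom}(\tau^iE,M)=0$ for $i\ge1$. By Lemma 2.5(b), every non-zero summand of $M$ contributes to $\operatorname{Hom}(E,M)$. Hence $M$ is indecomposable.

*Case 2: $\langle y,e\rangle<0$.* The set $\mathcal B:=\mathcal B(E,\delta)$ is not empty. Indeed, if $v(y)>0$, it contains $E\oplus Y$ for any regular $Y$ of dimension vector $y$, and if $v(y)<0$ we apply Lemma 4.1. Let $\mathcal B_0\subseteq\mathcal B$ be the non-empty open subset on which $\dim\operatorname{End}$ is minimal.

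We claim that every $M\in\mathcal B_0$ is indecomposable. Suppose that $M=A\oplus B$ with $B\ne0$ and that $f\colon E\to A$ is non-zero. Let $a,b$ be the dimension vectors of $A,B$.

The middle term of any sequence $0\to A\to N\to B\to0$ belongs to $\mathcal B$. So Lemma 2.5(c) gives $\operatorname{Ext}^1(B,A)=0$, whence
$$\langle b,a\rangle\ge0.\tag{4.1}$$
By Lemma 2.2(b) we get $\operatorname{Ext}^1(A,B)\ne0$. The same argument with $A$ and $B$ interchanged now shows that $\operatorname{Hom}(E,B)=0$.

If a class $0\to B\to N\to A\to0$ lies in the kernel of $f^*\colon\operatorname{Ext}^1(A,B)\to\operatorname{Ext}^1(E,B)$, then $f$ lifts to $N$. Thus $N\in\mathcal B$, and the class is zero by Lemma 2.5(c). So $f^*$ is injective and
$$-\langle a,b\rangle\le\dim\operatorname{Ext}^1(A,B)\le\dim\operatorname{Ext}^1(E,B)=-\langle e,b\rangle .$$
With $w:=a-e$ this reads
$$\langle w,b\rangle\ge0.\tag{4.2}$$

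Note that $y=w+b$. If $w=0$, then (4.1) says $\langle y,e\rangle\ge0$, which is excluded. Otherwise $u(w)>0$ by Lemma 2.6(a). By (4.1), (4.2) and Lemma 2.2(a), $w$ is then an imaginary root and
$$s(w)\ge t\,s(b)\ge t^2s(a).$$
The slope of $a=e+w$ lies between $s(e)$ and $s(w)$, so $s(e)<s(a)$. Hence both $s(w)$ and $s(b)$ exceed $t\,s(e)$. This gives $\langle y,e\rangle=\langle w,e\rangle+\langle b,e\rangle\ge0$, again a contradiction. The claim follows.

For $i\ge1$, the representation $\tau^iE$ is elementary with $v(\tau^iE)\le1$, and $\langle\tau^iE,\delta\rangle<\langle E,\delta\rangle$ by (2.1) and (2.2). By Lemma 4.2, $\mathcal B(\tau^iE,\delta)$ has smaller dimension than $\mathcal B_0$. By Lemma 2.6(a) it is empty once $t^iu(e)>u(\delta)$. So these sets do not cover $\mathcal B_0$, and any $M\in\mathcal B_0$ outside their union has the required properties. ∎

### 4.3. Proof of the main theorems

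**Theorem 4.4.** *Let $Z\ne0$ be regular and $\delta$ an imaginary root with $\partial(Z,\delta)\le0$. There is an indecomposable $M$ of dimension vector $\delta$ with $\operatorname{Hom}(Z,M)\ne0$.*

*Proof.* We use induction on $-q(\delta)$, for all $Z$ simultaneously. We may replace $Z$ by a factor, so by Lemma 2.4 we assume that $u(Z)\le u(\delta)$.

Suppose first that $Z$ has a non-zero regular factor $E$ with $u(E)\le u(\delta)/2$, and choose one of minimal dimension. Then $E$ is elementary, and $\partial(E,\delta)<0$ by Lemma 2.3(b). If $\langle E,\delta\rangle>0$, every indecomposable $M$ of dimension vector $\delta$ has $\operatorname{Hom}(E,M)\ne0$. Otherwise Proposition 4.3 provides such an $M$.

Now suppose that $u(Z')>u(\delta)/2$ for all non-zero regular factors $Z'$ of $Z$. It suffices to find a regular $M$ of dimension vector $\delta$ with $\operatorname{Hom}(Z,U)\ne0$ for every non-zero summand $U$. Indeed, Lemma 2.2(d) then gives $u(U)>u(M)/2$ for each such $U$, so that $M$ is indecomposable.

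Let $y:=\delta-\underline{\dim}\,Z$. If $y=0$, take $M=Z$. If $y\ne0$ and $v(y)<0$, use Lemma 4.1. In the remaining case $y$ is an imaginary root with $-q(\Phi y)<-q(\delta)$, and $\partial(Z,\Phi y)\le0$ by Lemma 2.3(a). By induction there is an indecomposable $Y$ of dimension vector $y$ with $\operatorname{Hom}(Z,\tau Y)\ne0$. By (F2) there is a non-split sequence $0\to Z\to M\to Y\to0$, and Lemma 2.5(b) shows that $M$ has the desired property. ∎

*Proof of Theorem A.* We may assume that $X\neq0$. Let $q(\delta)=1$. If the indecomposable of dimension vector $\delta$ is preprojective, both statements hold by (F1) and Lemma 2.2(c). If it is preinjective, then $\langle X,\delta\rangle\ge1$ and both fail.

Let $\delta$ be imaginary. If (1) fails, Theorem 3.2, applied to the image of a non-zero morphism $X\to M$, shows that (2) fails. If (2) fails for a factor $Z$, Theorem 4.4 gives a non-zero composite $X\twoheadrightarrow Z\to M$, so (1) fails. ∎

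*Proof of the equivalence in Theorem B.* Real roots are treated as above. Let $\delta$ be imaginary. By Lemma 2.6(a), a non-zero regular factor of $E$ has the form $E/K$ with $K$ preprojective. Then
$$\partial(E/K,\delta)=\partial(E,\delta)+\langle K,\delta\rangle\ge\partial(E,\delta)$$
by Lemma 2.2(c), and Theorem A applies. ∎

An elementary representation $E$ is quasi-simple, so it starts a ray $E=E[1]\to E[2]\to\cdots$ of irreducible monomorphisms in its Auslander–Reiten component. There are non-split exact sequences
$$0\to E\to E[l+1]\to\tau^{-1}E[l]\to0\tag{4.3}$$
(see [Ke2], [SS]). The following result completes the proof of Theorem B.

**Proposition 4.5.** *Let $E$ be elementary and $\delta$ an imaginary root with $\partial(E,\delta)=0$. If $M$ is indecomposable of dimension vector $\delta$ and $\operatorname{Hom}(E,M)\ne0$, then $M\cong E[l]$, where $l$ is determined by $\underline{\dim}\,E[l]=\delta$.*

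*Proof.* We may assume that $v(E)\le1$, and we use induction on $-q(\delta)$. By Lemma 2.6(b) we may regard $E$ as a subrepresentation of $M$, and $E$ has no proper non-zero regular factor.

Take $Y$, $I$, $Z^+$ and $\pi\colon Z^+\to Z''$ as in Step 2 of the proof of Theorem 3.2, with $Z=E$. Then $\pi(E)\cong E$, so the left side of (3.3) is zero. Both of its summands are non-positive, so $Z''=\pi(E)$ by Lemma 2.2(c). Hence $Z^+\cong E\oplus I$. As $Z^+$ is regular, $I=0$ and $M/E=Y$.

If $Y=0$, then $M=E$. Otherwise Lemmas 2.3(b) and 3.1 show that $Y$ is indecomposable with $\operatorname{Hom}(E,\tau Y)\ne0$. Since $\partial(E,\tau Y)=0$ by Lemma 2.3(a), induction gives $\tau Y\cong E[l]$ for some $l$.

By (4.3), $E[l]$ has a filtration with factors $E,\tau^{-1}E,\dots,\tau^{1-l}E$. So $\operatorname{Ext}^1(Y,E)\cong\operatorname{Hom}(E,E[l])^*$ is one-dimensional by Lemma 2.6(c). Comparison with (4.3) yields $M\cong E[l+1]$. ∎

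## 5. Applications

### 5.1. Steiner bundles and equal socles

**Corollary 5.1.** *Let $1\le d\le r-1$, let $\mathfrak v\subseteq k^r$ be a subspace of dimension $d$, and let $\delta$ be a positive root.*

(a) *The map $\mathfrak v\otimes M_1\to M_2$, $\alpha\otimes m\mapsto M^\alpha m$, is injective for every indecomposable $M$ of dimension vector $\delta$ if and only if $q(\delta)+\delta_2-d\delta_1\ge1$.*

(b) *We have $\bigcap_{\alpha\in\mathfrak v}\ker M^\alpha=0$ for every indecomposable $M$ of dimension vector $\delta$ if and only if $q(\delta)+d\delta_2-\delta_1\ge1$.*

*Proof.* Let $P$ be the indecomposable projective representation with $P_1=k$ and $P_2=k^r$.

(a) Choose a basis $a_1,\dots,a_d$ of $\mathfrak v$. Let $E$ be the factor of $P^d$ by the simple subrepresentation spanned by $(a_1,\dots,a_d)\in P_2^d$; compare the test modules of [BF]. Then
$$\operatorname{Hom}(E,M)\cong\Big\{(m_j)\in M_1^d\ \Big|\ \sum_jM^{a_j}m_j=0\Big\},$$
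which is the kernel of the map in question. For $M=E$ the right side consists of the $d\times d$ matrices $g$ such that $(\sum_jg_{ij}a_j)_i$ is a multiple of $(a_i)_i$. These are the scalar matrices, so $E$ is indecomposable. Its dimension vector is $(d,rd-1)=\sigma^{-1}(1,d)$, hence $E$ is elementary by Lemma 2.7(a). Since $\langle E,\delta\rangle=d\delta_1-\delta_2$, Theorem B gives the claim.

(b) Let $E:=P/\mathfrak v$, where $\mathfrak v\subseteq P_2$. This is an indecomposable of dimension vector $(1,r-d)$, hence elementary. We have $\operatorname{Hom}(E,M)\cong\bigcap_{\alpha\in\mathfrak v}\ker M^\alpha$ and $\langle E,\delta\rangle=\delta_1-d\delta_2$, and Theorem B applies. ∎

The inequalities do not depend on $\mathfrak v$. So (a) gives the corollary of the introduction, and (b) describes the roots all of whose indecomposables have the equal $d$-socle property in the sense of [Bi2]. For $d=1$ both statements reduce to the criterion of [Bi1].

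Proposition 4.5 adds information on the boundary. Let $\delta$ be imaginary with $q(\delta)+\delta_2-\delta_1=0$. Then the indecomposables of dimension vector $\delta$ without the equal kernels property are exactly the $(P/k\alpha)[l]$, with $\alpha\in k^r\setminus\{0\}$ and $l$ determined by $\delta$.

### 5.2. Pairs of imaginary roots

Let $\delta$ be an imaginary root. By (2.1), (2.2) and Lemma 2.7(b), the sequence $\langle\varepsilon_n,\delta\rangle$ increases strictly from $-\infty$ to $\infty$, and $\langle\delta,\varepsilon_n\rangle$ decreases strictly from $\infty$ to $-\infty$. Thus $\ell$ and $h$ are well defined. For imaginary roots $\beta,\delta$ we have $\ell(\delta)\le h(\beta)$ if and only if some $z=\varepsilon_n$ satisfies
$$\langle z,\delta\rangle\ge q(\delta)\qquad\text{and}\qquad\langle\beta,z\rangle\ge q(\beta).\tag{5.1}$$

*Proof of Theorem C.* Suppose that $\varepsilon_n$ satisfies (5.1), and let $E$ be indecomposable of dimension vector $\varepsilon_n$. Then $E$ is elementary. Theorem B and its dual provide indecomposables $X,M$ of dimension vectors $\beta,\delta$ and non-zero morphisms $g\colon X\to E$ and $f\colon E\to M$. The image of $g$ is regular and the kernel of $f$ is preprojective, so $fg\ne0$ by (F1).

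Conversely, suppose there are non-zero morphisms $X\to M$ between indecomposables of dimension vectors $\beta$ and $\delta$. Among all choices of $X$, $M$ and the morphism, take one whose image $Z$ has minimal dimension, and put $z:=\underline{\dim}\,Z$.

By Theorem 3.2, $Z$ has a non-zero regular factor $Z'$ with $\partial(Z',\delta)\le0$. By Theorem 4.4 there is a non-zero morphism $Z'\to M'$ with $M'$ indecomposable of dimension vector $\delta$. The composite $X\twoheadrightarrow Z'\to M'$ is non-zero, so minimality forces $Z'=Z$. Thus $z$ satisfies the first inequality in (5.1). The dual argument gives the second. Moreover $u(z)\le u(\delta)$ and $v(z)\le v(\beta)$ by Lemma 2.2(d).

Write $z=m\varepsilon_n+m'\varepsilon_{n+1}$ as in Lemma 2.7(c). If $z=\varepsilon_n$, we are done. Otherwise $m+m'\ge2$, and Lemma 2.7(b) gives $u(z)\ge(1+L^{-1})u(\varepsilon_n)$ and $v(z)\ge2v(\varepsilon_n)$. Since $t>L+1$, it follows that
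$$u(\varepsilon_n)\le(1-t^{-1})u(\delta),\qquad v(\varepsilon_n)\le(1-t^{-1})v(\beta).$$
By Lemma 2.3(b) and its dual, $\varepsilon_n$ satisfies (5.1). ∎

### 5.3. The optimal bound in Kerner's lemma

**Corollary 5.2.** *Let $\beta,\delta$ be imaginary roots and $m\in\mathbb Z$. Then $\operatorname{Hom}(\tau^mX,M)=0$ for all indecomposable $X,M$ of dimension vectors $\beta,\delta$ if and only if*
$$2(r-2)\,m>h(\beta)-\ell(\delta).$$

*Proof.* Lemma 2.7(b) gives $h(\Phi^m\beta)=h(\beta)-2(r-2)m$. Now apply Theorem C. ∎

**Example.** Let $r=3$. The vectors $\varepsilon_{-4},\dots,\varepsilon_4$ are
$$(34,13),\ (13,5),\ (5,2),\ (2,1),\ (1,1),\ (1,2),\ (2,5),\ (5,13),\ (13,34).$$
For $\delta=(30,31)$ we have $q(\delta)=-929$ and
$$\langle\varepsilon_{-4},\delta\rangle=-1739,\quad\langle\varepsilon_{-3},\delta\rangle=-664,\quad\langle\delta,\varepsilon_3\rangle=-617,\quad\langle\delta,\varepsilon_4\rangle=-1616 .$$
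Hence $\ell(\delta)=-3$ and $h(\delta)=3$. So $\operatorname{Hom}(\tau^mX,M)=0$ for all indecomposable $X,M$ of dimension vector $(30,31)$ exactly when $m\ge4$.

### 5.4. Other wild quivers

The statements of Theorems A and B make sense for every wild quiver. They are false in that generality, even for a simple representation and an imaginary root.

Let $Q$ have vertices $1,2,3,4$, arrows $1\to2$, $1\to3$, $3\to2$, and three arrows $2\to4$. The vector $\delta=(2,1,1,1)$ is the reflection at the vertex $1$ of the root $(0,1,1,1)$, and $q_Q(\delta)=-1$.

Let $S$ be the simple representation at $3$. Consider the two representations of dimension vector $(1,1,1,0)$ in which $1\to2$ and exactly one of $1\to3$, $3\to2$ are non-zero. They are indecomposable and have self-extensions, so they are regular. Now $S$ is a subrepresentation of one of them and a factor of the other. Hence $S$ is regular, and therefore elementary. We have $q_Q(\delta)-\langle S,\delta\rangle_Q=-1$.

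Nevertheless $S\perp\delta$. Let $M$ have dimension vector $\delta$ and $\operatorname{Hom}(S,M)\ne0$, so that $M_3\to M_2$ is zero. If $M_1\to M_2\oplus M_3$ is not injective, the simple representation at $1$ is a direct summand of $M$. If it is injective, it is bijective, and $\ker(M_1\to M_2)$ together with $M_3$ forms a proper direct summand. In both cases $M$ is decomposable.

## 6. Appendix

**Proof of Lemma 2.7.** (a) Since $L>r-1$, the vectors $(1,j)$ with $1\le j\le r-1$ are imaginary roots. None of them is a sum of two imaginary roots, because every imaginary root has first coordinate at least $1$. The map $\sigma$ is additive and permutes the imaginary roots, so the same holds for all $\varepsilon_n$. An indecomposable of dimension vector $\varepsilon_n$ is therefore regular and is not an extension of two non-zero regular representations.

(b) Along $(1,1),\dots,(1,r-1)$ the form $u$ decreases and $v$ increases, and $\sigma$ multiplies both forms by positive constants. This gives the monotonicity. From $\varepsilon_{n+r-2}=\sigma^{-1}\varepsilon_n$ we get $u(\varepsilon_{n+1})\ge u(\varepsilon_{n+r-2})=L^{-1}u(\varepsilon_n)$ and the formula for $\Phi\varepsilon_n$.

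(c) The slopes $s(\varepsilon_n)$ increase strictly from $0$ to $\infty$. Given an imaginary root $z$, choose $n$ with $s(\varepsilon_n)\le s(z)<s(\varepsilon_{n+1})$. Then $z=m\varepsilon_n+m'\varepsilon_{n+1}$ with real numbers $m>0$ and $m'\ge0$. These are integers: $(1,j),(1,j+1)$ is a basis of $\mathbb Z^2$ and $\det\sigma=1$, so $\varepsilon_n,\varepsilon_{n+1}$ is a basis as well. ∎

**Proof of Lemma 4.2.** A point $M\in R(\delta)$ is regular if and only if $\operatorname{Hom}(M,P)=0=\operatorname{Hom}(I,M)$ for the finitely many indecomposable preprojective $P$ and preinjective $I$ of dimension at most $\delta_1+\delta_2$. This is an open condition.

Let $e:=\underline{\dim}\,E$, $n:=e_1\delta_1+e_2\delta_2$ and $m:=re_1\delta_2$, so that $n-m=\langle e,\delta\rangle\le0$. The space $\operatorname{Hom}(E,M)$ is the kernel of the linear map
$$k^n\to k^m,\qquad(f_1,f_2)\mapsto\big(M(\gamma_i)f_1-f_2E(\gamma_i)\big)_{1\le i\le r},$$
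whose entries are regular functions of $M$. So $\{M\mid\operatorname{Hom}(E,M)\ne0\}$ is the zero set of the maximal minors of an $m\times n$ matrix. By the standard bound for determinantal loci, each of its irreducible components has codimension at most $m-n+1=1-\langle e,\delta\rangle$. The same is true for its open subset $\mathcal B(E,\delta)$.

For the opposite bound, let $W$ be the variety of pairs $(M,f)$ with $M\in R(\delta)$ and $f\colon E\to M$ an injective morphism. Given injective linear maps $f_1,f_2$, the equations above prescribe each $M(\gamma_i)$ on the subspace $\operatorname{im}f_1$. They thus define an affine subspace of codimension $m$ in $R(\delta)$. Hence $\dim W\le\dim R(\delta)+n-m$.

By Lemma 2.6(b), the image of the projection $W\to R(\delta)$ contains $\mathcal B(E,\delta)$. The group $k^\times$ acts freely on its fibres by scaling $f$. Therefore
$$\dim\mathcal B(E,\delta)\le\dim R(\delta)+\langle e,\delta\rangle-1,$$
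as required. ∎
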